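\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\jr}{\langle r\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Random perturbations of the energy-critical soliton]{A short proof of the Kenig--Mendelson theorem on the focusing energy-critical wave equation with random data}
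\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenig and Mendelson proved that, with high probability and after a correction in the unstable direction, small random radial perturbations of the soliton of the three dimensional focusing quintic wave equation evolve into a modulated soliton plus radiation. Their data have Sobolev regularity $s>5/6$ and obey a weighted Sobolev bound. We give a short, self-contained proof of this theorem. We modulate the soliton along outgoing light cones, and we reduce the linear theory to one scalar convolution equation for the value of the solution at the origin. The proof applies for $s>5/8$ and does not use the weighted bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of the Cauchy problem
\begin{equation}\label{ivp}
\left\{\begin{aligned}
\partial_t^2\psi-\Delta\psi&=\psi^5,\\
(\psi,\partial_t\psi)|_{t=0}&\in\cH^s:=\dot H^s(\bR^3)\times H^{s-1}(\bR^3).
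\end{aligned}\right.
\end{equation}
The scaling-critical exponent is that of the energy, $s=1$. The solitons
\[
\phi_a(x)=(3a)^{1/4}(1+a|x|^2)^{-1/2},\qquad a>0,
\]
are stationary solutions, and linearizing at $\phi=\phi_1$ produces the operator
\[
H=-\Delta+V,\qquad V=-5\phi^4.
\]
On radial functions there are two obstructions to decay. One is the negative eigenvalue $-\kappa^2$ of $H$, with $\kappa>0$, whose $L^2$-normalized eigenfunction we call $Y$. The other is the zero resonance $\partial_a\phi_a|_{a=1}$.

Krieger and Schlag \cite{KS} constructed a codimension one manifold of regular, compactly supported radial perturbations of $\phi$ which evolve into a rescaled soliton plus radiation. Beceanu \cite{Bec} extended this to finite energy perturbations satisfying a Lorentz space condition, by adapting the reversed Strichartz estimates of \cite{BG} to the resonant case. For the center-stable manifold in the energy space, see \cite{KNS}.

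The random data theory originating with Bourgain \cite{Bou} and Burq--Tzvetkov \cite{BT} gives access to regularities below the critical one. Kenig and Mendelson \cite{KM} brought it to bear on the stability of $\phi$. They randomized over annuli of unit width in the distorted frequency space of $H$, in analogy with the radial randomization of Bringmann \cite{Br1}. Related results for other special solutions appear in \cite{Br2,Camps}. The proof in \cite{KM}, which is the only one we know, combines the linear theory of \cite{Bec} with weighted and $L^p$ bounds for distorted multipliers and pointwise bounds for the linearized propagator. Our aim is a proof that needs none of these.

\subsection{Statement of the main theorem and discussion of methods}

We use the randomization $f^\omega$ of \cite{KM}. It is recalled in Section~\ref{sec:rand}, together with the low frequency part $f^\flat=P_{ac}f_{lo}+P_0f_{hi}$ of a pair $f=(f_0,f_1)$, which is not randomized. As in \cite{KM}, put
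\[
\|f\|_{\widetilde X_s}=\|f\|_{\cH^s}+\||\nabla|^sf_0^\flat\|_{L^{3/2,1}}+\|\langle\nabla\rangle^{s-1}f_1^\flat\|_{L^{3/2,1}}.
\]

\begin{theorem}\label{main}
Fix $s_0\in(5/8,1)$. There are $C,c,\varepsilon_0,\delta_*>0$ with the following property. Let $s_0\le s\le1$ and $0<\varepsilon<\varepsilon_0$, and let $f\in\cH^s$ be radial with
\[
\langle\kappa f_0+f_1,Y\rangle=0,\qquad \|f\|_{\widetilde X_s}<\varepsilon.
\]
Then there are an event $\Omega_\varepsilon$ with
\[
\bP(\Omega_\varepsilon)\ge1-Ce^{-c\varepsilon^2/\|f\|_{\cH^s}^2}
\]
and a measurable $h:\Omega_\varepsilon\to\bR$ with $|h|\le C\varepsilon^2$, such that for every $\omega\in\Omega_\varepsilon$:
\begin{enumerate}
\item[(i)] Equation \eqref{ivp} has a solution $\psi$ on $t\ge0$ with data
\begin{equation}\label{data}
(\phi+f_0^\omega+h(\omega)Y,\ f_1^\omega+h(\omega)\kappa Y),
\end{equation}
and there is a function $a(t)$ with $a(0)=1$ and
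\begin{equation}\label{concl}
\|\dot a\|_{L^1\cap L^\infty(\bR_+)}+\|\psi-\phi_{a(t)}\|_{L^8(\bR_+\times\bR^3)}\le C\varepsilon.
\end{equation}
\item[(ii)] This solution is unique in $L^8_{loc}([0,\infty)\times\bR^3)$. Moreover, $h(\omega)$ is the only real number for which the data \eqref{data} have a global solution satisfying
\begin{equation}\label{close}
\sup_{j\ge0}\|\psi-\phi\|_{L^8([j,j+1]\times\bR^3)}\le\delta_*.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of Kenig and Mendelson \cite[Theorem 1.5]{KM} assumes in addition that $s>5/6$ and that
\[
\|f\|_{X_s}=\|f\|_{\cH^s}+\|\langle x\rangle^{1-\nu}|\nabla|^{s_1}f_0\|_{L^2}+\|\langle x\rangle^{1-\nu}\langle\nabla\rangle^{s_1-1}f_1\|_{L^2}
\]
is small, where $s_1>3\nu>0$. Its probability bound has $\|f\|_{X_s}$ in place of $\|f\|_{\cH^s}$. It therefore follows from Theorem~\ref{main} with $s_0=5/6$, for all $s_1$ and $\nu$. We do not reproduce the auxiliary statement \cite[Proposition 7.1]{KM}, which is set in the spaces of \cite{Bec} and allows a rougher deterministic component.
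\end{remark}

\begin{remark}[Uniqueness]
In \cite[Remark 1.6]{KM}, uniqueness means uniqueness of the fixed point of a particular modulation scheme in a ball of radius $\varepsilon$. Part (ii) refers to no scheme. It covers every solution obeying bounds of the form \eqref{concl}, since these imply \eqref{close} for small $\varepsilon$.
\end{remark}

We keep the outline of \cite{KM}. We subtract the linearized evolution $F$ of the random high frequencies, choose $h$ to suppress the unstable mode, and run a contraction. As in \cite{Bec,KM}, we take norms in time first. Three changes shorten the proof.

First, we evaluate the modulation parameter at the retarded time $t-r$, where $r=|x|$. The usual ansatz $\phi_{a(t)}$ creates the error $\ddot a\,\partial_a\phi_a$, which contains two derivatives of $a$ and decays like $r^{-1}$. The error of the retarded ansatz contains one derivative and decays like $r^{-4}$. We return to the usual ansatz at the end. Modulation along an asymptotically null foliation was used for the catenoid by L\"uhrmann, Oh and Shahshahani \cite{LOS}.

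Second, a radial wave is determined by its source and its values at $r=0$, through a Volterra equation in $r$. These values solve a scalar convolution equation whose symbol is the Jost function. The resonance and the eigenvalue are the two zeros of this symbol. Modulation cancels the first, the choice of $h$ cancels the second, and the scalar Wiener lemma does the rest. Applying Wiener's lemma to a Jost function after dividing out a zero at the threshold is a known device in one dimensional scattering; see \cite{Mar,GS,EKMT}.

Third, we ask for integrability in time only of \emph{low temporal frequencies}. In \cite{KM}, the term $(\phi_{a(t)}^4-\phi^4)F$ is placed in $L^1_t$, and this is what requires the weights and the kernel bounds. But $F$ has no low temporal frequencies. Those of the product come from a commutator, which is bilinear in $\dot a$ and $F$, so $L^2_t$ bounds suffice. As a result, the estimate for $F$ uses only the size of the generalized eigenfunctions.

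Besides textbook inequalities, we quote the eigenfunction expansion on a half-line and the theorems of Sturm, Wiener, Paley--Wiener and Mikhlin. The free $L^4$ Strichartz estimate is used only for part (ii).

\subsection*{Organization of paper}
Section~\ref{sec:prelim} sets up the function spaces, and Section~\ref{sec:jost} treats the Jost solution. Section~\ref{sec:rand} recalls the randomization. The linear estimate is proved in Section~\ref{sec:lin}, the probabilistic estimate in Section~\ref{sec:prob}, and Theorem~\ref{main} in Section~\ref{sec:contr}.

\subsection*{Notation}
Data and solutions are real valued. Radial functions are identified with functions of $r$, and $\jr=(1+r^2)^{1/2}$. The pairing $\langle\cdot,\cdot\rangle$ is that of $L^2(\bR^3)$. For a function $u(t,r)$ we write $u(r)=u(\cdot,r)$. Convolutions and the norms $\|\cdot\|_q$ refer to $t\in\bR$, and $\one_+$ is the indicator of $\{t\ge0\}$. The Fourier transform is $\cF$, and $\widehat m(p)=\int_0^\infty e^{-pt}m(t)\,dt$ is the Laplace transform. Constants may depend on $s_0$ and on the fixed cutoff functions.

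\section{Preliminaries}\label{sec:prelim}

\subsection{Reduction to the half-line}
Let $\Box=\partial_t^2-\Delta$. We say that $u$ solves $\Box u=G$ with data $(u_0,u_1)$ if
\[
\Box(\one_+u)=\one_+G+\delta_0'\otimes u_0+\delta_0\otimes u_1
\]
as distributions. For radial functions this is the one dimensional problem for the odd extension of $ru$, with source $rG$. Equations on $r>0$ always refer to odd extensions. Multiplication by $r$ turns $H$ into the Dirichlet operator $L=-\partial_r^2+V$. Put
\[
\zeta_a=r\partial_a\phi_a,\qquad \zeta=\zeta_1=c_0\frac{r(1-r^2)}{(1+r^2)^{3/2}},\qquad c_0=\frac{3^{1/4}}4.
\]
Then $L\zeta=0$, $\zeta'(0)=c_0$ and $\zeta(\infty)=-c_0$. As $\zeta$ has one positive zero, Sturm's oscillation theorem shows that $-\kappa^2$ is the only negative eigenvalue of $L$. The eigenfunction $Y$ is a Schwartz function. We set $y=4\pi rY$, so that $\langle u,Y\rangle=\int_0^\infty y\,ru\,dr$. Since $\partial_r(r\phi_a)=(3a)^{1/4}(1+ar^2)^{-3/2}$, we have
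\begin{equation}\label{sol}
|\partial_a^j\phi_a|\lesssim\jr^{-1},\qquad|\partial_a^j\zeta_a'|\lesssim\jr^{-3},\qquad 0\le j\le2,\quad \tfrac12\le a\le\tfrac32.
\end{equation}

Let $A(b,r)$ be smooth and odd in $r$, and let $b(t)$ be Lipschitz and zero for $t\le0$. Then $A(b(t-r),r)$ has data $(A(0,r),0)$, and
\begin{equation}\label{ret}
(\partial_t^2-\partial_r^2)\bigl[A(b(t-r),r)\bigr]=2\dot b(t-r)\,\partial_b\partial_rA-\partial_r^2A.
\end{equation}
For smooth $b$ this is the chain rule, the odd extension being $C^1$. The general case follows by approximation.

\subsection{Function spaces}
Fix a real even Schwartz function $\chi$ on $\bR$ with $\int\chi=1$ and $\operatorname{supp}\cF\chi\subset(-\frac12,\frac12)$. Let $E$ be the Banach space of functions of time with norm
\[
\|m\|_E=\|m\|_2+\|m\|_\infty+\|\chi*m\|_1.
\]
It contains $L^1\cap L^\infty$. Convolution with a finite measure acts on $E$ with norm at most the total variation. Integrals of $E$-valued functions are taken pointwise and estimated by Minkowski's inequality.

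\begin{lemma}\label{lem:E}
We have $\|\eta m\|_E\lesssim(\|\eta\|_\infty+\|\dot\eta\|_2)\|m\|_E$. Uniformly over intervals $I$, we have $\|\one_Im\|_E\lesssim\|m\|_E$ and, if $I$ is bounded, $|\int_Im|\lesssim\|m\|_E$.
\end{lemma}

\begin{proof}
Since $\chi*(\eta m)-\eta\,(\chi*m)=\int\chi(\tau)\bigl(\eta(\cdot-\tau)-\eta\bigr)m(\cdot-\tau)\,d\tau$, Cauchy--Schwarz gives
\[
\|\chi*(\eta m)\|_1\le\|\eta\|_\infty\|\chi*m\|_1+\|m\|_2\int|\chi(\tau)|\,\|\eta(\cdot-\tau)-\eta\|_2\,d\tau.
\]
The last norm is at most $|\tau|\|\dot\eta\|_2$, and it is at most $|2\tau|^{1/2}$ if $\eta=\one_I$. Finally, $\int_Im=\int\chi*(\one_Im)$.
\end{proof}

In particular, the d'Alembert kernel $S_r=\frac12\one_{[-r,r]}$ satisfies
\begin{equation}\label{Sr}
\|S_r*m\|_E\le r\|m\|_E,\qquad\|S_r*m\|_\infty\lesssim\|m\|_E.
\end{equation}
We measure sources and solutions, respectively, in the Banach norms
\[
\|G\|_{L^1E}=\int_0^\infty\|G(r)\|_E\,dr,\qquad\|u\|_Z=\|M_u\|_{L^8(\mu)},
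\]
where
\[
M_u(r)=\|u(r)\|_E+r\|u(r)\|_\infty,\qquad d\mu=r^2\jr^{-4}dr.
\]
The measure $\mu$ is finite. With the probability measure $d\varrho=r\jr^{-3}dr$, we have
\begin{equation}\label{Z}
\|u(r)\|_\infty\le\jr^{-1}M_u(r),\qquad\|u\|_{L^8(\bR\times\bR^3)}\lesssim\|u\|_Z,\qquad\|M_u\|_{L^5(\varrho)}\lesssim\|u\|_Z.
\end{equation}
The first bound is immediate. It gives $\|u(r)\|_8^8\le\jr^{-6}M_u^8$, and hence the second. The third is H\"older's inequality, because $d\varrho/d\mu=\jr/r\in L^{8/3}(\mu)$.

\section{Distorted Fourier theory}\label{sec:jost}

Let $\cW$ be the Banach algebra of functions $c+\widehat k(p)$ on $\Re p\ge0$, where $k\in L^1(\bR_+)$, with norm $|c|+\|k\|_1$. Such a function is continuous, holomorphic in the interior, bounded by its norm, and tends to $c$ as $|p|\to\infty$. The function $(1-e^{-2pl})/(2p)=\frac12\int_0^{2l}e^{-pt}dt$ has norm $l$. Hence the Volterra equation
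\[
n(r,p)=1+\int_r^\infty\frac{1-e^{-2p(r'-r)}}{2p}V(r')n(r',p)\,dr'
\]
is solved by iteration in $\cW$. The function $n(r,\cdot)-1$ is the Laplace transform of an $L^1$ function of norm at most $\exp(\int_r^\infty r'|V|\,dr')-1$. Also
\[
\partial_rn=-\int_r^\infty e^{-2p(r'-r)}Vn\,dr'=O(\jr^{-3}).
\]
The Jost solution $J(r,p)=e^{-pr}n(r,p)$ solves $(L+p^2)J=0$. It is the Laplace transform of a measure $J_r$ on $[0,\infty)$ whose total variation is bounded uniformly in $r$.

Let $\Re p>0$. If $z$ and $z'$ are bounded, $z(0)=0$ and $(L+p^2)z\in L^1(dr)$, then integration by parts gives
\begin{equation}\label{green}
J(0,p)\,z'(0)=\int_0^\infty J(r,p)\,(L+p^2)z\,dr.
\end{equation}

\begin{lemma}\label{lem:D}
The function $D(p)=(1+p^{-1})J(0,p)$ has the form $1+\widehat k$ with $k\in L^1(\bR_+)$. Its only zero in $\Re p\ge0$ is a simple zero at $\kappa$, and $J(\cdot,\kappa)$ is a multiple of $y$.
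\end{lemma}

\begin{proof}
Take $z=e^{-pr}\zeta$ in \eqref{green}. Since $(L+p^2)z=2pe^{-pr}\zeta'$, we get
\[
c_0\frac{J(0,p)}p=2\int_0^\infty e^{-2pr}n(r,p)\zeta'(r)\,dr.
\]
Writing $n=1+(n-1)$ and using $\zeta'\in L^1$, we see that the right side is the Laplace transform of an $L^1$ function. This proves the first claim.

The Wronskian of $n(\cdot,0)$ and $\zeta$ vanishes at infinity, so $n(\cdot,0)=-\zeta/c_0$. Hence $D(0)=-2c_0^{-2}\int\zeta\zeta'\,dr=-1$. For $p=i\lambda\ne0$, the Wronskian of $J$ and $\overline J$ is $2i\lambda$, so $J(0,p)\ne0$. If $\Re p>0$ and $J(0,p)=0$, then $-p^2$ is an eigenvalue of $L$, so $p=\kappa$. Finally, \eqref{green} with $z=y$ reads
\[
J(0,p)\,y'(0)=(p^2-\kappa^2)\int_0^\infty J(r,p)y(r)\,dr.
\]
Thus $J(0,\kappa)=0$, so $J(\cdot,\kappa)$ is a nonzero multiple of $y$. The integral is then nonzero at $p=\kappa$, and the zero is simple.
\end{proof}

For $\lambda>0$, the generalized eigenfunctions are
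\[
e(r,\lambda)=\sqrt{2/\pi}\;\Im\bigl(J(0,i\lambda)\overline{J(r,i\lambda)}\bigr)\big/|J(0,i\lambda)|.
\]
We use the classical expansion theorem for real potentials with $\int(1+r)|V|\,dr<\infty$; see \cite[Chapter 3]{Mar} or \cite[Chapter 4]{Yaf}. In our case it states that $w\mapsto\int_0^\infty e(r,\lambda)w(r)\,dr$ defines a unitary map from $y^\perp\subset L^2(\bR_+)$ onto $L^2(\bR_+)$, which turns $L$ into multiplication by $\lambda^2$. Since $|J|\lesssim1$, $|\partial_rJ|\lesssim1+\lambda$ and $e(0,\lambda)=0$, we have
\begin{equation}\label{ebound}
|e(r,\lambda)|\lesssim\min(1,\lambda r),\qquad\lambda\ge\tfrac12.
\end{equation}

\section{Randomization procedure}\label{sec:rand}

Fix an integer $k_0\ge1$ and real, smooth, uniformly bounded cutoffs $\eta_0\in C_c^\infty((-\kappa^2,\infty))$ and $\eta_k\in C_c^\infty((k-\frac12,k+\frac32))$, $k\ge k_0$, such that
\[
\eta_0(\lambda^2)+\sum_{k\ge k_0}\eta_k(\lambda)=1,\qquad\lambda\ge0.
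\]
We need no other property of the cutoffs in \cite{KM}. Put $P_{ac}=1-\langle\cdot,Y\rangle Y$ and
\[
P_0=\eta_0(H),\qquad P_k=\eta_k(\sqrt H)P_{ac},\qquad f_{lo}=\eta_0(-\Delta)f,\qquad f_{hi}=f-f_{lo}.
\]
Operators act on pairs componentwise.

\begin{definition}[\cite{KM}]
Let $(g_{k,0})$ and $(g_{k,1})$ be sequences of independent standard real Gaussians on a probability space $(\Omega,\bP)$. The randomization of $f$ is $f^\omega=\gamma+f^\omega_{\ge k_0}$, where
\[
\gamma=\langle f,Y\rangle Y+f^\flat,\qquad f^\flat=P_{ac}f_{lo}+P_0f_{hi},\qquad f^\omega_{\ge k_0}=\sum_{k\ge k_0}\bigl(g_{k,0}P_kf_{0,hi},\,g_{k,1}P_kf_{1,hi}\bigr).
\]
\end{definition}

Since $V$ is bounded, we have
\begin{equation}\label{equiv}
\|(H+\kappa^2+1)^{\theta/2}u\|_{L^2}\sim\|u\|_{H^\theta}
\end{equation}
for $\theta=2$, and hence for $|\theta|\le2$ by interpolation and duality. The Fourier transform of $f_{hi}$ vanishes for $|\xi|\le\frac12$. So, for $s_0\le s\le1$,
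\begin{equation}\label{ell2}
\sum_{k\ge k_0}k^{2s_0}A_k^2\lesssim\|f\|_{\cH^s}^2,\qquad A_k:=\|P_kf_{0,hi}\|_{L^2}+k^{-1}\|P_kf_{1,hi}\|_{L^2},
\end{equation}
and the random series converges in $L^2(\Omega;H^s\times H^{s-1})$.

To any radial pair $\gamma\in\dot H^1\times L^2$ we associate the function
\[
m_\gamma(t)=\partial_t\bigl(t\gamma_0(|t|)\bigr)+t\gamma_1(|t|).
\]
By d'Alembert's formula, $S_r*m_\gamma$ is the free wave on the half-line with data $r\gamma$.

\begin{lemma}\label{lem:low}
The deterministic part $\gamma$ of $f^\omega$ satisfies
\[
\|m_\gamma\|_E\lesssim\|f\|_{\widetilde X_s},\qquad\langle\kappa\gamma_0+\gamma_1,Y\rangle=\langle\kappa f_0+f_1,Y\rangle.
\]
\end{lemma}

\begin{proof}
The identity holds because $f^\flat\perp Y$. As $Y$ is Schwartz and $|\langle f,Y\rangle|\lesssim\|f\|_{\cH^s}$, it remains to bound $m=m_{f^\flat}$. The one and three dimensional Fourier transforms are related by
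\[
\cF m(\lambda)=\mathrm{const}\cdot\bigl(i\lambda^2\cF f_0^\flat(|\lambda|)+\lambda\cF f_1^\flat(|\lambda|)\bigr).
\]
Now $f_{lo}$ has bounded frequency support, $s\le1$, and $P_0$ maps $H^{-1}$ to $H^2$ by \eqref{equiv}. Therefore
\[
\|m\|_2+\|m\|_\infty\lesssim\|m\|_{H^1(\bR)}\lesssim\|\nabla f_0^\flat\|_{H^1}+\|f_1^\flat\|_{H^1}\lesssim\|f\|_{\cH^s}.
\]
The same formula shows that $\chi*m=m_u$, where $u=(u_0,u_1)=(\cF\chi)(|\nabla|)f^\flat$. From $|u_0(r)|\le\int_r^\infty|u_0'|$ and $|x|^{-1}\in L^{3,\infty}$, we get
\[
\|\chi*m\|_1\lesssim\int_0^\infty r(|u_0'|+|u_1|)\,dr\lesssim\|\nabla u_0\|_{L^{3/2,1}}+\|u_1\|_{L^{3/2,1}}\lesssim\|f\|_{\widetilde X_s}.
\]
For the last step, the symbols $\xi|\xi|^{-s}\cF\chi(|\xi|)$ and $\langle\xi\rangle^{1-s}\cF\chi(|\xi|)$ have derivatives of order $j$ bounded by $C_j|\xi|^{-j}$, uniformly in $s$. By Mikhlin's theorem and real interpolation they are bounded multipliers on $L^{3/2,1}$.
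\end{proof}

\section{Estimates for the linearized flow}\label{sec:lin}

A source $G$ excites the unstable mode through the functional
\[
\ell(G)=\int_0^\infty\!\!\int_0^\infty e^{-\kappa t}y(r)G(t,r)\,dr\,dt,\qquad|\ell(G)|\lesssim\|G\|_{L^1E}.
\]

\begin{proposition}\label{prop:lin}
Let $G\in L^1E$, let $\gamma\in\dot H^1\times L^2$ be radial with $m_\gamma\in E$, and assume
\begin{equation}\label{compat}
\langle\kappa\gamma_0+\gamma_1,Y\rangle+\ell(G)=0.
\end{equation}
Then there are $v\in Z$ and $\beta\in E$, zero for $t<0$ and linear in $(\gamma,G)$, such that $w=rv$ solves
\begin{equation}\label{lineq}
(\partial_t^2+L)w+2\beta(t-r)\zeta'(r)=G
\end{equation}
with data $r\gamma$, and
\[
\|v\|_Z+\|\beta\|_E\lesssim\|m_\gamma\|_E+\|G\|_{L^1E}.
\]
\end{proposition}

\begin{proof}
Since $\mu$ is finite, the estimate for $v$ will follow from a uniform bound on
\[
M_v(r)=r^{-1}\|w(r)\|_E+\|w(r)\|_\infty.
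\]

\emph{Step 1: removing the data.} Let $w_\gamma=\one_+(S_r*m_\gamma)$. By Lemma~\ref{lem:E} and \eqref{Sr},
\[
r^{-1}\|w_\gamma(r)\|_E+\|w_\gamma(r)\|_\infty+\|Vw_\gamma\|_{L^1E}\lesssim\|m_\gamma\|_E.
\]
Test the free equation for $w_\gamma$ against $e^{-\kappa t}y$. Since $\kappa^2y-y''=-Vy$, this gives $\ell(-Vw_\gamma)=\langle\kappa\gamma_0+\gamma_1,Y\rangle$. We subtract $w_\gamma$ from $w$ and replace $G$ by $\one_+G-Vw_\gamma$. We may thus assume that $\gamma=0$, that $G=0$ for $t<0$, and that $\ell(G)=0$.

\emph{Step 2: the value at the origin.} Let $\sigma=\int_0^\infty|V|\,dr$. Consider sources $K$ which vanish for $t<0$ and have finite norm $\|K\|_*=\int_0^\infty\|e^{-\sigma t}K(r)\|_\infty dr$. The solution of $(\partial_t^2-\partial_r^2)z=K$ with zero data is
\[
\cS K(t,r)=\frac12\int_0^\infty\!\!\int_{|r-r'|}^{r+r'}K(t-\tau,r')\,d\tau\,dr',\qquad|\cS K|\le\frac{e^{\sigma t}}{2\sigma}\|K\|_*.
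\]
The range of $\tau$ is the interval $(r'-r,r'+r)$, with $(r'-r,r-r')$ removed when $r'<r$. Hence
\begin{equation}\label{side}
\cS K(r)=S_r*\alpha_K-\int_0^rS_{r-r'}*K(r')\,dr',\qquad\alpha_K(t):=\int_0^\infty K(t-r',r')\,dr'.
\end{equation}
In particular, $r^{-1}\cS K(r)\to\alpha_K$ in $L^1_{loc}(\bR)$ as $r\to0$.

The operator $V\cS$ has norm at most $\frac12$ for $\|\cdot\|_*$, so we can solve $K=G-V\cS K$. Then $z=\cS K$ solves $(\partial_t^2+L)z=G$ with zero data. Put $\alpha=\alpha_K$, which is $O(e^{\sigma t})$. For $\Re p>\sigma$,
\[
\widehat z(p,r)=\int_0^\infty\frac{e^{-p|r-r'|}-e^{-p(r+r')}}{2p}\widehat K(p,r')\,dr'.
\]
This function meets the hypotheses of \eqref{green}, with $(L+p^2)\widehat z=\widehat G$ and $\partial_r\widehat z(p,0)=\widehat\alpha(p)$. We obtain the scalar equation
\begin{equation}\label{scalar}
J(0,p)\,\widehat\alpha(p)=\widehat q(p),\qquad q:=\int_0^\infty J_r*G(r)\,dr.
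\end{equation}
Here $q=0$ for $t<0$, and $\|q\|_E\lesssim\|G\|_{L^1E}$. By Lemma~\ref{lem:D}, $\widehat q(\kappa)$ is a multiple of $\ell(G)$, and so it vanishes.

\emph{Step 3: the modulation parameter.} Define $b$ and $\beta$ by
\begin{equation}\label{gauge}
c_0(\dot b+b)=\alpha,\qquad b=0\ \text{ for }t\le0,\qquad\beta=\dot b.
\end{equation}
By \eqref{scalar}, $c_0\widehat\beta=\widehat q/D$ for large $\Re p$. By Lemma~\ref{lem:D}, this quotient is holomorphic in $\Re p>0$, and it is $O(|\widehat q|)$ outside a small disc around $\kappa$. The Paley--Wiener theorem identifies the Laplace transforms of $L^2(\bR_+)$ with the holomorphic functions on $\Re p>0$ whose $L^2$ norms on vertical lines are bounded. Hence $\beta\in L^2$, and $c_0\widehat\beta=\widehat q/D$ almost everywhere on the imaginary axis.

Wiener's lemma states that if $k\in L^1(\bR)$ and $1+\cF k$ has no real zero, then $(1+\cF k)^{-1}=1+\cF k_1$ for some $k_1\in L^1(\bR)$. We apply it to $D(i\lambda)$ and conclude that
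\[
c_0\beta=q+k_1*q,\qquad\|\beta\|_E\lesssim\|G\|_{L^1E}.
\]

\emph{Step 4: the remainder.} Let $w=z-b(t-r)\zeta(r)$. By \eqref{ret} with $A=b\zeta$, it solves \eqref{lineq} with zero data. That is,
\[
w=\cS(G_1-Vw),\qquad G_1=G-2\beta(t-r)\zeta',\qquad\|G_1\|_{L^1E}\lesssim\|G\|_{L^1E}.
\]
By \eqref{gauge}, $r^{-1}w(r)\to\alpha-c_0b=c_0\beta$ as $r\to0$. So \eqref{side} becomes the Volterra equation $w=w_0+Tw$, where
\[
w_0(r)=c_0S_r*\beta-\int_0^rS_{r-r'}*G_1(r')\,dr',\qquad Tw(r)=\int_0^rV(r')\,S_{r-r'}*w(r')\,dr'.
\]
The function $w$ is bounded on each triangle $|t|+r\le R$, and there $|T^jw|\le(R\sigma)^j\sup|w|/j!$. Thus $w=\sum_{j\ge0}T^jw_0$. By the first bound in \eqref{Sr} and induction,
\[
\|T^jw_0(r)\|_E\le C\|G\|_{L^1E}\,\frac r{j!}\Bigl(\int_0^rr'|V(r')|\,dr'\Bigr)^j.
\]
Summing gives $\|w(r)\|_E\lesssim r\|G\|_{L^1E}$, and hence $\|Vw\|_{L^1E}\lesssim\|G\|_{L^1E}$. The second bound in \eqref{Sr}, applied to $w=w_0+Tw$, now gives $\|w(r)\|_\infty\lesssim\|G\|_{L^1E}$.
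\end{proof}

\section{Probabilistic estimates for the linearized flow}\label{sec:prob}

Let $F$ be the solution of $(\partial_t^2+H)F=0$ on $\bR\times\bR^3$ with data $f^\omega_{\ge k_0}$. Thus $F=\sum_{k,i}g_{k,i}F_{k,i}$, where
\[
F_{k,0}=\cos(t\sqrt H)P_kf_{0,hi},\qquad F_{k,1}=\frac{\sin(t\sqrt H)}{\sqrt H}P_kf_{1,hi}.
\]

\begin{proposition}\label{prop:prob}
For $s_0\le s\le1$ and $\varepsilon>0$, we have $\bP(\|F\|_Z>\varepsilon)\le Ce^{-c\varepsilon^2/\|f\|_{\cH^s}^2}$.
\end{proposition}

\begin{proof}
Write $s_0=\theta+\delta$ with $\theta>5/8$ and $\delta>0$, and fix $q_0>\max(8,1/\delta)$. By the eigenfunction expansion,
\[
F_{k,i}(t,r)=\int_\bR e^{it\lambda}\,\frac{e(r,|\lambda|)}r\,c_{k,i}(\lambda)\,d\lambda,
\]
where $c_{k,i}$ is supported in $k-\frac12\le|\lambda|\le k+\frac32$ and $\|c_{k,i}\|_{L^2}\lesssim A_k$. In particular, $\chi*F_{k,i}(r)=0$. The support has measure at most $4$. So for $q\in\{2,q_0\}$, the Hausdorff--Young inequality and \eqref{ebound} give
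\[
\jr\|\langle\partial_t\rangle^\delta F_{k,i}(r)\|_q\lesssim k^\delta\jr\min(k,r^{-1})A_k\lesssim(1+r^{\theta-1})k^{s_0}A_k.
\]
Suppose first that the sum defining $F$ is finite. Gaussian sums satisfy $\|\sum_kg_{k,i}x_k\|_{L^p(\Omega)}\lesssim\sqrt p\,\|x\|_{\ell^2}$. For $p\ge q_0$, Minkowski's inequality and \eqref{ell2} therefore yield
\[
\jr\|\langle\partial_t\rangle^\delta F(r)\|_{L^p(\Omega;L^q_t)}\lesssim\sqrt p\,(1+r^{\theta-1})\|f\|_{\cH^s}.
\]
The case $q=2$ controls $\|F(r)\|_2$, and the case $q=q_0$ controls $\|F(r)\|_\infty$ by Sobolev embedding in time. As $\chi*F(r)=0$, the right side also bounds $\|M_F(r)\|_{L^p(\Omega)}$. Now $1+r^{\theta-1}\in L^8(\mu)$, because $5/8<\theta<1$. A second use of Minkowski's inequality gives
\[
\|F\|_{L^p(\Omega;Z)}\le C_1\sqrt p\,\|f\|_{\cH^s},\qquad p\ge q_0.
\]
The same estimate for blocks of terms shows that the full series converges in $L^p(\Omega;Z)$ and obeys this bound. Its limit is $F$, since it converges to $F$ in $L^2(\Omega;L^2_{loc})$.

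Let $p=(\varepsilon/(eC_1\|f\|_{\cH^s}))^2$. If $p\ge q_0$, Chebyshev's inequality bounds the probability by $e^{-p}$. In all cases it is at most $e^{q_0-p}$.
\end{proof}

\section{Contraction mapping argument}\label{sec:contr}

\subsection{Set-up}
Let $X$ be the Banach space of pairs $(v,\beta)\in Z\times E$ with $\beta=0$ for $t<0$. We seek a solution of the form
\[
\psi=\Phi+v+F,\qquad\Phi(t,r)=\phi_{1+b(t-r)}(r),\qquad b(t)=\int_0^t\beta.
\]
By Lemma~\ref{lem:E}, $\|b\|_\infty\lesssim\|\beta\|_E$, so $|b|\le\frac12$ when $\beta$ is small. By \eqref{ret} with $A=r\phi_{1+b}$, the function $\Phi$ has data $(\phi,0)$ and
\[
(\partial_t^2-\partial_r^2)(r\Phi)=r\Phi^5+2\beta(t-r)\zeta'_{1+b(t-r)}.
\]
Consequently, $\psi$ solves \eqref{ivp} with data \eqref{data} provided that $v$ has data $\gamma+h(Y,\kappa Y)$ and
\begin{equation}\label{nl}
(\partial_t^2+L)(rv)+2\beta(t-r)\zeta'=\cN(v+F,\beta),
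\end{equation}
where
\[
\cN(u,\beta)=5r(\Phi^4-\phi^4)u-2\bigl(\zeta'_{1+b(t-r)}-\zeta'\bigr)\beta(t-r)+r\sum_{j=2}^5\binom5j\Phi^{5-j}u^j.
\]

\subsection{Estimates}

\begin{lemma}\label{lem:N}
If $(u,\beta)$ and $(\tilde u,\tilde\beta)$ lie in the ball of sufficiently small radius $\delta$ about $0$ in $X$, then
\[
\|\cN(u,\beta)-\cN(\tilde u,\tilde\beta)\|_{L^1E}\lesssim\delta\bigl(\|u-\tilde u\|_Z+\|\beta-\tilde\beta\|_E\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Theta\in C^2([-\frac12,\frac12])$ with $\Theta(0)=0$. The function $\eta=\Theta(b)-\Theta(\tilde b)$ satisfies $\|\eta\|_\infty+\|\dot\eta\|_2\lesssim\|\Theta\|_{C^2}\|\beta-\tilde\beta\|_E$. By Lemma~\ref{lem:E},
\[
\|\Theta(b)m-\Theta(\tilde b)\tilde m\|_E\lesssim\|\Theta\|_{C^2}\bigl(\|\beta-\tilde\beta\|_E\|m\|_E+\delta\|m-\tilde m\|_E\bigr),
\]
and the same holds when $b$ and $\tilde b$ are translated by $r$. For fixed $r$, the first two terms of $\cN$ are of this form. By \eqref{sol}, we have $\|\Theta\|_{C^2}\lesssim r\jr^{-4}$ for the first, where $m=u(r)$, and $\|\Theta\|_{C^2}\lesssim\jr^{-3}$ for the second, where $m=\beta(\cdot-r)$. Integrating in $r$ and using \eqref{Z} gives the claim for these terms.

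For the others, let $M=M_u+M_{\tilde u}$. By \eqref{sol} and \eqref{Z},
\[
|\Phi^{5-j}u^j-\tilde\Phi^{5-j}\tilde u^j|\lesssim\jr^{-3}M^{j-2}(|u|+|\tilde u|)\bigl(|u-\tilde u|+\|\beta-\tilde\beta\|_E|u|\bigr).
\]
The last two factors lie in $L^2_t\cap L^\infty_t$, so their product lies in $L^1_t\cap L^\infty_t\subset E$. The contribution to the $L^1E$ norm is thus at most a constant times
\[
\int M^{j-1}\bigl(M_{u-\tilde u}+\|\beta-\tilde\beta\|_EM\bigr)\,d\varrho.
\]
Since $2\le j\le5$, H\"older's inequality and \eqref{Z} finish the proof.
\end{proof}

\subsection{Uniqueness}
The next proof is the standard cone argument of invariant manifold theory; compare \cite{BJ}.

\begin{proposition}\label{prop:uniq}
Solutions of \eqref{ivp} in $L^8_{loc}([0,\infty)\times\bR^3)$ are determined by their data. If $\delta_*$ is small enough, two radial solutions satisfy \eqref{close}, and their data differ by $h(Y,\kappa Y)$, then $h=0$.
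\end{proposition}

\begin{proof}
The difference $d=\psi-\tilde\psi$ of two solutions solves $\Box d=Qd$, where $Q=\sum_{j=0}^4\psi^j\tilde\psi^{4-j}\in L^2_{loc}$. Write $\vec d=(d,\partial_td)$ and $\cK=H^{1/2}\times H^{-1/2}$. On $[0,T]\times\bR^3$ we have
\begin{equation}\label{str}
\|d\|_{L^4}+\|\vec d\,\|_{C_t\cK}\le C_T\bigl(\|\vec d(0)\|_\cK+\|\Box d\|_{L^{4/3}}\bigr).
\end{equation}
This is Strichartz's estimate \cite[Corollary 1.3]{KT} for frequencies above $1$, and it follows from Bernstein's inequality for the others. Also $\|Qd\|_{L^{4/3}}\le\|Q\|_{L^2}\|d\|_{L^4}$. By finite speed of propagation, the $L^4$ bound localizes to backward light cones. If $\vec d(0)=0$, we cut such a cone into time slices on which $\|Q\|_{L^2}$ is small, and find that $d=0$. This proves the first claim.

By the same subdivision, each radial $Q\in L^2([0,T]\times\bR^3)$ defines a bounded time $T$ propagator $U_Q$ on radial data in $\cK$, which depends continuously on $Q$ in operator norm. The projection
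\[
\Pi(d_0,d_1)=(2\kappa)^{-1}\langle\kappa d_0+d_1,Y\rangle(Y,\kappa Y)
\]
commutes with $U_{-V}$. Give $\cK$ the equivalent norm $\max(\|\Pi\cdot\|,\|(1-\Pi)\cdot\|)$. On the range of $\Pi$, the operator $U_{-V}$ is multiplication by $e^{\kappa T}$. On the kernel it has norm at most $C(1+T)$, by \eqref{equiv} and the spectral theorem. Fix an integer $T$ with $e^{\kappa T}\ge C(1+T)+3$. If $\|U_Q-U_{-V}\|\le1$, then $U_Q$ preserves the cone $\|(1-\Pi)\vec d\,\|\le\|\Pi\vec d\,\|$, and on this cone it at least doubles $\|\Pi\vec d\,\|$.

Since $\phi\in L^8(\bR^3)$, \eqref{close} gives $\|Q+V\|_{L^2}\le C_T\delta_*$ on each slab $[jT,(j+1)T]\times\bR^3$. So for small $\delta_*$ the doubling applies on every slab. The function $x(t)=\langle d(t),Y\rangle$ then satisfies
\[
|\kappa x(jT)+\dot x(jT)|\ge2^{j+1}\kappa|h|.
\]
On the other hand, by \eqref{close}, both $x$ and $\ddot x=\langle d,\Delta Y\rangle+\langle\psi^5-\tilde\psi^5,Y\rangle$ are bounded in $L^1([j,j+1])$ uniformly in $j$. Hence $x$ and $\dot x$ are bounded, and $h=0$.
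\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Omega_\varepsilon$ be the event on which $F$ is defined and $\|F\|_Z\le\varepsilon$. Proposition~\ref{prop:prob} gives the bound on its probability. Fix $\omega\in\Omega_\varepsilon$. Given $(v,\beta)\in X$ of norm at most $R\varepsilon$, where $R\ge1$, set
\[
G=\cN(v+F,\beta),\qquad h=-\ell(G)/(2\kappa).
\]
By Lemma~\ref{lem:low}, the data $\gamma+h(Y,\kappa Y)$ and the source $G$ satisfy \eqref{compat}. Let $\Gamma(v,\beta)\in X$ be the pair given by Proposition~\ref{prop:lin}. Since $\cN(0,0)=0$, Lemmas~\ref{lem:low} and~\ref{lem:N} show that
\[
\|\Gamma(v,\beta)\|_X\le C_2(\varepsilon+R^2\varepsilon^2),
\]
and that $\Gamma$ has Lipschitz constant $O(R\varepsilon)$. Take $C_2\ge1$, $R=2C_2$ and $\varepsilon_0$ small. Then $\Gamma$ is a contraction of the ball. Its fixed point solves \eqref{nl}, so $\psi=\Phi+v+F$ solves \eqref{ivp} with data \eqref{data}. We have $|h|\lesssim\|G\|_{L^1E}\lesssim\varepsilon^2$. By Lemma~\ref{lem:N}, $h$ is a Lipschitz function of $F\in Z$, and so it is measurable. By \eqref{Z}, $\|v+F\|_{L^8_{t,x}}\lesssim\varepsilon$.

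It remains to replace $\Phi$ by a soliton whose scale depends only on $t$. For $t\ge0$, put
\[
a(t)=1+(\chi*b)(t)-e^{-t}(\chi*b)(0).
\]
Then $a(0)=1$, and $\dot a=\chi*\beta+e^{-t}(\chi*b)(0)$ has norm $O(\varepsilon)$ in $L^1\cap L^\infty(\bR_+)$, by the definition of $E$. Interpolating between $\|b(\cdot-\tau)-b\|_2\le|\tau|\|\beta\|_2$ and $\|b\|_\infty\lesssim\varepsilon$ gives $\|b(\cdot-\tau)-b\|_8\lesssim\varepsilon|\tau|^{1/4}$. Averaging against $\chi$ gives $\|\chi*b-b\|_8\lesssim\varepsilon$. Hence
\[
\|1+b(\cdot-r)-a\|_{L^8(\bR_+)}\lesssim\varepsilon\jr^{1/4},
\]
and by \eqref{sol},
\[
\|\Phi-\phi_{a(t)}\|_{L^8(\bR_+\times\bR^3)}^8\lesssim\varepsilon^8\int_0^\infty\jr^{-6}r^2\,dr\lesssim\varepsilon^8.
\]
This proves (i). For small $\varepsilon_0$, \eqref{concl} implies \eqref{close}. Part (ii) now follows from Proposition~\ref{prop:uniq}, whose first claim also shows that solutions with radial data are radial.
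\end{proof}

\begin{remark}
The function $\psi-F$ is continuous in time with values in the energy space. Indeed, $r(\psi-\phi-F)$ has finite energy data and solves the one dimensional wave equation with source $K=r(\psi^5-\phi^5-5\phi^4F)$. By \eqref{Z}, $\|K(r)\|_\infty\in L^1(dr)$. The first derivatives of the Duhamel integral over a time interval of length $\tau$ are integrals of $K$ along characteristics, and so are bounded by $\int_{|r'-r|\le\tau}\|K(r')\|_\infty dr'$. This is $O(\tau^{1/2})$ in $L^2(dr)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ} P.~Bates and C.~Jones, \emph{Invariant manifolds for semilinear partial differential equations}, Dynamics Reported \textbf{2} (1989), 1--38.

\bibitem{Bec} M.~Beceanu, \emph{A centre-stable manifold for the energy-critical wave equation in $\bR^3$ in the symmetric setting}, arXiv:1212.2285.

\bibitem{BG} M.~Beceanu and M.~Goldberg, \emph{Strichartz estimates and maximal operators for the wave equation in $\bR^3$}, J. Funct. Anal. \textbf{266} (2014), 1476--1510.

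\bibitem{Bou} J.~Bourgain, \emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{176} (1996), 421--445.

\bibitem{Br1} B.~Bringmann, \emph{Almost sure scattering for the radial energy critical nonlinear wave equation in three dimensions}, arXiv:1804.09268.

\bibitem{Br2} B.~Bringmann, \emph{Stable blowup for the focusing energy critical nonlinear wave equation under random perturbations}, arXiv:2002.07352.

\bibitem{BT} N.~Burq and N.~Tzvetkov, \emph{Random data Cauchy theory for supercritical wave equations I: local theory}, Invent. Math. \textbf{173} (2008), 449--475.

\bibitem{Camps} N.~Camps, \emph{Asymptotic stability of small ground states for NLS under random perturbations}, arXiv:2012.05878.

\bibitem{EKMT} I.~Egorova, E.~Kopylova, V.~Marchenko and G.~Teschl, \emph{Dispersion estimates for one-dimensional Schr\"odinger and Klein--Gordon equations revisited}, arXiv:1411.0021.

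\bibitem{GS} M.~Goldberg and W.~Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys. \textbf{251} (2004), 157--178.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM} C.~Kenig and D.~Mendelson, \emph{The focusing energy-critical nonlinear wave equation with random initial data}, arXiv:1903.07246.

\bibitem{KNS} J.~Krieger, K.~Nakanishi and W.~Schlag, \emph{Center-stable manifold of the ground state in the energy space for the critical wave equation}, arXiv:1303.2400.

\bibitem{KS} J.~Krieger and W.~Schlag, \emph{On the focusing critical semi-linear wave equation}, Amer. J. Math. \textbf{129} (2007), 843--913.

\bibitem{LOS} J.~L\"uhrmann, S.-J.~Oh and S.~Shahshahani, \emph{Stability of the catenoid for the hyperbolic vanishing mean curvature equation outside symmetry}, arXiv:2212.05620.

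\bibitem{Mar} V.~A.~Marchenko, \emph{Sturm--Liouville operators and applications}, Birkh\"auser, 1986.

\bibitem{Yaf} D.~R.~Yafaev, \emph{Mathematical scattering theory: analytic theory}, Math. Surveys Monogr. 158, Amer. Math. Soc., 2010.

\end{thebibliography}
\end{document}
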